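\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\zp}{\z_p}
\newcommand{\fp}{{\mathbb F}_p}
\newcommand{\qp}{{\mathbb Q}_p}
\newcommand{\zpn}{\z/p^n\z}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Polynomial mappings mod $p^n$ in several variables]
{Rationality and Undecidability for Polynomial Mappings Modulo Prime Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, and let $f$ be a polynomial mapping of $\z^d$.  We
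show that the numbers of cycles of each length of $f$ modulo $p^n$ have a
rational generating function, which can be computed from $f$.
Rationality persists for the orbits of an arbitrary group of polynomial
automorphisms, and for the number of minimal invariant sets of an
arbitrary family of polynomial mappings, on any scheme of finite type
over the integers of a $p$-adic field.  In contrast, no algorithm decides
whether two polynomial mappings in ten variables have isomorphic graphs
modulo every power of $p$.
\end{abstract}


\maketitle


\section{Introduction}

Fix a prime $p$, and let $f$ be given by $d$ polynomials in $d$ variables
over $\z$.  For each $n$ we obtain a mapping of the finite set $(\zpn)^d$
to itself, whose graph consists of cycles with tails attached.  For $d=1$
and $p$ odd, desJardins and Zieve \cite{DZ} found the rules by which a
cycle lifts from one $n$ to the next.  Apart from some exceptional
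polynomials, these rules give the cycle lengths for all $n$ from those
for finitely many $n$.  Their paper ends by pointing to other base rings
and to mappings in several variables.

In several variables one cannot expect a short list of rules, since the
fixed points of $x+F(x)$ are the solutions of an arbitrary system
$F(x)\equiv0\pmod{p^n}$.  By theorems of Igusa \cite{Ig} and Meuser
\cite{Me}, the numbers of solutions of such a system have a rational
generating function.  The best one can hope is that cycles behave no
worse.  We prove this in Section~\ref{single}, by an exact formula which
reduces the cycles of all lengths to finitely many systems of
congruences.  The resulting algorithm has no exceptional cases.

Our main result, proved in Sections~\ref{bounded} and~\ref{reduction},
is that rationality needs no hypothesis at all.  For {\em any} set of
polynomial mappings, the numbers of minimal invariant sets modulo $p^n$
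have a rational generating function.  The mappings need not commute, be
invertible, or be finite in number, and they may act on a singular
scheme.  In particular this holds for the orbits of any group of
polynomial automorphisms.  In Section~\ref{tails} we show that the tails
admit no such theory: once they are included, it is undecidable whether
two mappings have the same structure modulo every $p^n$.

The one-variable theory was developed further by Fan and Liao \cite{FL}.
In several variables, Pezda \cite{Pe} studied the periods of $p$-adic
points, Mallahi Karai and Wei{\ss} \cite{MW} studied the growth of a
single orbit, and Terskii \cite{Te}, following Cantat and Jang, gave a
criterion for a group to act minimally on a ball.  Rationality of orbit
counts is known for linear groups and their conjugacy classes
\cite{dS,Ro}, and for equivalence relations which are given as definable
\cite{HMR}.  Those results do not apply directly here, because the
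closure of a group of polynomial automorphisms need not be a
finite-dimensional Lie group.  The new point is that its orbits are
nevertheless described by finitely many parameters.  To show this we use
the flows of Bell \cite{Be} and Poonen \cite{Po}, which Cantat and Xie
\cite{CX} applied to groups.  The counting then rests on the work of
Denef and van den Dries \cite{DD}, as it does in \cite{dS}.


\section{Notation}

Throughout, $p$ is any prime, and $v$ is the $p$-adic valuation; the
valuation of a vector is the least valuation of its entries.  We write
$f^m$ for the $m$th iterate of $f$.

Let $A=\zp\langle y_1,\dots,y_d\rangle$ be the ring of power series over
$\zp$ whose coefficients tend to zero.  It is Noetherian and $p$-adically
complete, so every submodule of $A^d$ is finitely generated, closed and
complete.  An {\em analytic map} is a map $g:\zp^d\to\zp^d$ given by an
element of $A^d$, and $g^*$ is the operator $\phi\mapsto\phi\circ g$ on
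$A$.  Congruences between analytic maps are meant coefficient by
coefficient.  A group of analytic maps is {\em bounded} if its elements
fall into finitely many classes modulo $p^j$, for each $j$.

Let $\oo$ be the ring of integers of a finite extension of $\qp$, with
uniformizer $\pi$ and $p\oo=\pi^e\oo$.  Let $X$ be a scheme of finite
type over $\oo$, and put $X_n=X(\oo/\pi^n)$.  Let $\Sigma$ be any set of
$\oo$-morphisms $X\to X$.  A {\em minimal set} in $X_n$ is a nonempty
subset which every element of $\Sigma$ maps into itself, and which has no
proper subset of this kind.  We write $m_n$ for the number of minimal
sets in $X_n$, and $m_n(\ell)$ for the number having $\ell$ elements.
For a single mapping the minimal sets are the cycles.  For a set of
automorphisms they are the orbits of the group it generates.


\section{Orbit lifting}
\label{lifting}

We begin with the calculation which replaces the lifting rules of
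\cite{DZ}.  Let $h$ be an analytic map with $h\equiv\id\pmod{p^2}$.  Then
$h-\id$ is $p^2$ times an analytic map, so
\begin{equation}
\label{shift}
y'\equiv y\pmod{p^m}\quad\Longrightarrow\quad
h(y')-y'\equiv h(y)-y\pmod{p^{m+2}}.
\end{equation}
Suppose that $h(y)\equiv y\pmod{p^m}$.  Summing \eqref{shift} over
$y'=y,h(y),\dots,h^{p-1}(y)$ gives
\begin{equation}
\label{power}
h^p(y)-y\equiv p\,(h(y)-y)\pmod{p^{m+2}}.
\end{equation}
Taking $m=v(h(y)-y)$, we see that for every $y$
\begin{equation}
\label{plusone}
v(h^p(y)-y)=v(h(y)-y)+1,
\end{equation}
both sides being infinite if $h(y)=y$.

Now let $H$ be a group of such maps.  For $m\geq0$ put
\begin{equation*}
V_m(y)=\{t\in\fp^d : y+p^mt \text{ lies in } Hy \bmod p^{m+1}\}.
\end{equation*}
By \eqref{shift}, the stabilizer of $y\bmod p^m$ acts by translations on
the lifts of this class modulo $p^{m+1}$.  Hence $V_m(y)$ is a subspace.
By \eqref{power}, it is contained in $V_{m+1}(y)$.  Since $H$ is
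transitive on each orbit, every point of $Hy\bmod p^m$ has exactly
$|V_m(y)|$ lifts in $Hy\bmod p^{m+1}$.  Thus
\begin{equation}
\label{size}
V_0(y)\subseteq V_1(y)\subseteq\cdots,\qquad
|Hy\bmod p^k|=\prod_{m<k}|V_m(y)|.
\end{equation}
In words, an orbit which has begun to grow in some direction keeps
growing in that direction.  The difficulty is to control how the levels
at which growth begins depend on $y$.


\section{Outline of results}
\label{results}

We can now state what will be proved.

\begin{theorem}
\label{main}
Let $X$ and $\Sigma$ be arbitrary.
\begin{enumerate}
\item The series $\sum_{n\geq1}m_nT^n$ is a rational function of $T$.
\item Suppose that $\Sigma$ consists of one mapping, or of automorphisms.
Then there are only finitely many integers $u$ prime to $p$ for which
some $m_n(up^j)$ is nonzero, and for each of them
\begin{equation*}
Z_u(T,U)=\sum_{n\geq1}\sum_{j\geq0}m_n(up^j)\,T^nU^j
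\end{equation*}
is a rational function of $T$ and $U$.
\end{enumerate}
\end{theorem}

Behind this lies the fact that finitely many cyclic subgroups sweep out
all orbits at once, even when the group is not finitely generated.

\begin{theorem}
\label{sweep}
Every group $\Gamma$ of automorphisms of $X$ contains elements
$\gamma_1,\dots,\gamma_s$ such that
$\Gamma x=\langle\gamma_1\rangle\langle\gamma_2\rangle\cdots
\langle\gamma_s\rangle x$ for all $n$ and all $x\in X_n$.
\end{theorem}

For one mapping of affine space, with $\oo=\zp$, the answer is effective.

\begin{theorem}
\label{algorithm}
There is an algorithm which, given $p$ and $f\in\z[x_1,\dots,x_d]^d$,
computes all the functions $Z_u$ for $\Sigma=\{f\}$.  In particular, one
can decide whether two such mappings have the same number of cycles of
each length modulo every $p^n$.
\end{theorem}

Two mappings of a finite set have {\em isomorphic graphs} if they are
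conjugate by a bijection.

\begin{theorem}
\label{undecidable}
Fix $p$ and $d\geq10$.  No algorithm decides, given
$f,g\in\z[x_1,\dots,x_d]^d$, whether $f$ and $g$ have isomorphic graphs
modulo $p^n$ for every $n$.  This remains true for mappings whose only
cycle modulo each $p^n$ is the fixed point $0$.
\end{theorem}


\section{Orbits of a bounded group}
\label{bounded}

We first recall the flows of \cite{Be,Po}.  Identify $A^d$ with the
module of $\zp$-linear derivations of $A$, that is, with vector fields.
If $h\equiv\id\pmod{p^j}$ with $j\geq2$, then $h^*-1$ maps $A$ into
$p^jA$, and $\xi_h=\log h^*$ converges.  The operator $\exp(t\xi_h)$ is
multiplicative for $t\in\z$, and hence for $t\in\zp$.  Differentiating at
$t=0$ shows that $\xi_h$ is a derivation, and it lies in $p^jA^d$.
Conversely, for $\xi\in p^2A^d$ there is an analytic map $\Exp\xi$ with
$(\Exp\xi)^*=\exp\xi$, and this map fixes every zero of $\xi$.  For
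$t\in\zp$ we put $h^t=\Exp(t\xi_h)$.  The coordinates of $h^t(y)$ lie in
$\zp\langle t,y\rangle$.

In this section $G$ is a bounded group, and $H$ is the normal subgroup of
finite index consisting of the elements congruent to $\id$ modulo $p^2$.
We will prove the following.

\begin{proposition}
\label{key}
There are $h_1,\dots,h_s\in H$, and a subgroup $N$ of finite index in
$H$, such that for every $y\in\zp^d$
\begin{equation*}
Ny\subseteq\{h_1^{t_1}\cdots h_s^{t_s}(y): t_1,\dots,t_s\in\zp\}.
\end{equation*}
\end{proposition}

We first draw two consequences.  Definable sets are reviewed in
Appendix~\ref{integrals}.

\begin{corollary}
\label{definable}
Let $G'$ be $G$ or $H$, and let $C$ be a set of representatives for
$G'/N$.  Then, for all $y$ and $k$,
\begin{equation*}
G'y\bmod p^k=C\langle h_1\rangle\cdots\langle h_s\rangle y\bmod p^k.
\end{equation*}
The set of $(y,y',k)$ such that $y'$ lies in $G'y\bmod p^k$ is definable.
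\end{corollary}

\begin{proof}
We have $G'y=CNy$, and $h^t(y)\bmod p^k$ depends on $t$ only modulo
$p^k$.  This gives the first statement.  The condition in the second says
that $y'\equiv ch_1^{t_1}\cdots h_s^{t_s}(y)\pmod{p^k}$ for some $c$ in
the finite set $C$ and some $t\in\zp^s$.
\end{proof}

\begin{corollary}
\label{count}
Let $\psi$ be a tuple of elements of $A$, and suppose that $G$ preserves
$Y_k=\{y\bmod p^k:\psi(y)\equiv0\pmod{p^k}\}$ for every $k\geq0$.  Let
$o_k(\ell)$ be the number of orbits of size $\ell$ in $Y_k$, and $o_k$
the number of all orbits.  Then the prime-to-$p$ part $u$ of an orbit
size is at most $[G:H]$, and the series $\sum_{k,j}o_k(up^j)T^kU^j$ and
$\sum_ko_kT^k$ are rational.
\end{corollary}

\begin{proof}
The condition $\dim V_m(y)\geq i$ says that $Hy\bmod p^{m+1}$ has $p^i$
distinct points congruent to $y$ modulo $p^m$.  By
Corollary~\ref{definable} it is a definable condition on $(y,m)$.  Let
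$a_i(y,k)$ be the number of $m<k$ which satisfy it.  By \eqref{size}
these $m$ form a final segment of $\{0,\dots,k-1\}$, so $a_i$ is a
definable function, and
\begin{equation*}
|Hy\bmod p^k|=p^{a_1(y,k)+\dots+a_d(y,k)}.
\end{equation*}
The $G$-orbit is the union of the $H$-orbits $Hgy=gHy\bmod p^k$, where
$g$ runs over representatives of $G/H$.  These all have the same size.
The number of distinct ones is at most $[G:H]$, and is again a definable
function of $(y,k)$.  Hence $u\leq[G:H]$, and for each $u$ the set
\begin{equation*}
S=\{(y,k,j):\psi(y)\equiv0\pmod{p^k},\ |Gy\bmod p^k|=up^j\}
\end{equation*}
is definable.  Its fibers $S_{k,j}\subseteq\zp^d$ satisfy
\begin{equation*}
o_k(up^j)=u^{-1}p^{dk-j}\vol(S_{k,j}),
\end{equation*}
so the first series is rational by (A1) of Appendix~\ref{integrals}.

Now sum over $u$, and write the result as $P(T,U)/Q(T,U)$ in lowest
terms.  Each coefficient of $T^k$ in this series is a polynomial in $U$,
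so we may put $U=1$.  If $Q(T,1)$ were zero then $P(T,1)$ would be zero
too, which is impossible.  So $\sum o_kT^k=P(T,1)/Q(T,1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
The fields $\xi_h$, for $h\in H$, may span a $\zp$-module of infinite
rank.  We use instead the $A$-module $M$ which they
generate.\footnote{Finitely generated modules of vector fields play a
similar role in Hermann's integration of singular foliations \cite{He}.
The successive approximation below is modelled on the theory of powerful
pro-$p$ groups \cite{DDMS}.}  Choose $h_1,\dots,h_s\in H$ such that
$\xi_{h_1},\dots,\xi_{h_s}$ generate $M$.  By Lemma~\ref{bracket} below,
$p^c[M,M]\subseteq M$ for some $c\geq0$.  Put $L=p^{c+2}M$ and
$\lambda_i=p^{c+2}\xi_{h_i}$.  Then $[L,L]\subseteq p^2L$.

By the Artin--Rees lemma, $M\cap p^aA^d\subseteq L$ for some $a\geq2$.
Let $N$ consist of the elements of $G$ congruent to $\id$ modulo $p^a$.
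It has finite index because $G$ is bounded, and $\xi_g\in L$ for all
$g\in N$.

Let $\xi*\eta=\xi+\eta+\frac12[\xi,\eta]+\cdots$ be the
Campbell--Hausdorff series.  Its part of degree $i$ is $p^{-(i-1)}$ times
a $\zp$-linear combination of brackets of length $i$, and
$\exp(\xi*\eta)=\exp\xi\exp\eta$ for operators divisible by $p^2$
\cite[Ch.~II, \S8]{Bo}.  A bracket of $i$ elements of $L$ lies in
$p^{2(i-1)}L$, so the series converges in $L$ when $\xi,\eta\in L$.  If
we alter $\xi$ and $\eta$ by elements of $p^jL$, the part of degree $i$
changes by an element of $p^{j+i-1}L$.  Therefore
\begin{equation}
\label{bch}
(\xi+\alpha)*(\eta+\beta)\equiv\xi*\eta+\alpha+\beta\pmod{p^{j+1}L}
\qquad(\alpha,\beta\in p^jL).
\end{equation}

Fix $y\in\zp^d$, and let $L_y$ be the submodule of fields in $L$ which
vanish at $y$.  Any $\sum\phi_i\lambda_i$ with $\phi_i\in A$ differs from
$\sum\phi_i(y)\lambda_i$ by an element of $L_y$, so
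\begin{equation}
\label{split}
L=\zp\lambda_1+\dots+\zp\lambda_s+L_y.
\end{equation}
For $t\in\zp^s$ and $\zeta\in L_y$ put
$\Theta(t,\zeta)=\zeta*(t_s\lambda_s)*\cdots*(t_1\lambda_1)$.  We claim
that every $\eta\in L$ is a value of $\Theta$.  Suppose that
$\Theta(t,\zeta)\equiv\eta\pmod{p^jL}$, as is trivially the case for
$j=0$.  By \eqref{split},
\begin{equation*}
\eta-\Theta(t,\zeta)=p^j\Bigl(\sum t_i'\lambda_i+\zeta'\Bigr)
\end{equation*}
with $t'\in\zp^s$ and $\zeta'\in L_y$.  Then
$\Theta(t+p^jt',\zeta+p^j\zeta')\equiv\eta\pmod{p^{j+1}L}$ by
\eqref{bch}.  Passing to the limit proves the claim.

Finally, let $g\in N$, and write $\xi_g=\Theta(t,\zeta)$.  Since
$g\mapsto g^*$ reverses the order of composition,
\begin{equation*}
g=\Exp(t_1\lambda_1)\circ\dots\circ\Exp(t_s\lambda_s)\circ\Exp\zeta.
\end{equation*}
The last factor fixes $y$, and $\Exp(t_i\lambda_i)=h_i^{p^{c+2}t_i}$.
\end{proof}

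\begin{lemma}
\label{bracket}
There is an integer $c\geq0$ such that $p^c[M,M]\subseteq M$.
\end{lemma}

\begin{proof}
Let $M'=A^d\cap M[1/p]$.  This module is finitely generated, so
$p^cM'\subseteq M$ for some $c$.  For $g,h\in H$ and $t\in\z$, the module
$M$ contains
\begin{equation*}
\xi_{g^{-t}hg^t}=\exp(t\xi_g)\,\xi_h\exp(-t\xi_g)
\equiv\xi_h+t[\xi_g,\xi_h]\pmod{t^2A^d}.
\end{equation*}
Taking $t=p^j$ shows that $[\xi_g,\xi_h]\in M'+p^jA^d$ for every $j$.  As
$M'$ is closed, $[\xi_g,\xi_h]\in M'$.  The identity
\begin{equation*}
[\phi\xi,\chi\eta]=\phi\chi[\xi,\eta]+\phi\,\xi(\chi)\,\eta
-\chi\,\eta(\phi)\,\xi\qquad(\phi,\chi\in A)
\end{equation*}
now gives $[M,M]\subseteq M'$.
\end{proof}


\section{Reduction to bounded groups}
\label{reduction}

Here we prove Theorems~\ref{main} and~\ref{sweep}.  We may assume that
$X_1$ is nonempty.  Let $R$ be the product of the completed local rings
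of $X$ at the finitely many points of $X_1$.  Each factor is a complete
Noetherian local $\oo$-algebra with residue field $\oo/\pi$, and
\begin{equation*}
X_n=\Hom(R,\oo/\pi^n).
\end{equation*}
All homomorphisms in this section are homomorphisms of $\oo$-algebras.


\subsection{Removing the tails}
\label{idempotent}

Each element of $\Sigma$ induces an endomorphism of $R$.  Every
endomorphism preserves the Jacobson radical $\rr$, which is the
intersection of the kernels of the homomorphisms $R\to\oo/\pi$.  The
rings $R/\rr^k$ are finite, so $\End(R)$ is a profinite monoid, and it
acts continuously on each $X_n$.  We write products in the order which
makes this a left action.  Let $S$ be the closed submonoid generated by
$\Sigma$.  It has the same invariant subsets in $X_n$ as $\Sigma$ does.

We use a standard construction for compact semigroups (see \cite{El}).
By compactness, $S$ has a minimal nonempty closed left ideal $\Lambda$.
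Then $Ss=\Lambda$ for all $s\in\Lambda$.  For any such $s$, the powers
$s^{k!}$ converge to an idempotent $\iota\in\Lambda$.  Put
$G=\iota S\iota$.  If $g\in G$, then $g\in\Lambda$, so $s'g=\iota$ for
some $s'\in S$, and hence $(\iota s'\iota)g=\iota$.  Thus $G$ is a group
with identity $\iota$.

Let $P\subseteq X_n$ be a minimal set.  Then $P=Sx$ for each $x\in P$.
Taking $x\in\iota P$, we find that $\iota P=Gx$ is a $G$-orbit, which
determines $P$.  Conversely, let $x\in\iota X_n$.  Then $Sx=\Lambda x$,
and this set is minimal because $Ssx=\Lambda x$ for all $s\in\Lambda$.
Moreover $\iota Sx=Gx$.  So $P\mapsto\iota P$ is a bijection from the
minimal sets in $X_n$ to the $G$-orbits in $\iota X_n$.

If $\Sigma$ consists of one mapping or of automorphisms, then $S$ acts on
each minimal set by permutations.  An idempotent permutation is the
identity, so in these cases $\iota P=P$.

Let $R'$ be the quotient of $R$ by the kernel of $\iota$.  It is again a
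finite product of complete Noetherian local rings with residue field
$\oo/\pi$.  A point of $X_n$ is fixed by $\iota$ if and only if it kills
this kernel, so $\iota X_n=\Hom(R',\oo/\pi^n)$.  Every element of $G$
also kills this kernel, and $\iota$ induces the identity on $R'$.  Hence
$G$ acts on $R'$ by automorphisms.


\subsection{Passing to a ball}
\label{ball}

Now let $G$ be any group acting by automorphisms on such a ring $R'$, and
put $X_n'=\Hom(R',\oo/\pi^n)$.  Fix $r$ with $1\leq r\leq e$, and
consider the levels $n=r+ek$ with $k\geq0$.  Let $b\in X_r'$, with
stabilizer $G_b$.  The $G$-orbits in $X_n'$ lying over $Gb$ correspond to
the $G_b$-orbits in the fiber over $b$, and are $|Gb|$ times as large.

The point $b$ factors through one local factor of $R'$, which $G_b$
preserves.  Write this factor as $\oo[[x_1,\dots,x_\nu]]/I$, where the
$x_i$ map to a basis of $\mm/(\mm^2,\pi)$ and $\mm$ is its maximal ideal.
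An automorphism of the factor lifts to an endomorphism of $\oo[[x]]$, by
choosing lifts of the images of the $x_i$.  The linear part of this
endomorphism is invertible modulo $\pi$, so it is an automorphism.  Let
$\tilde G$ be the group of {\em all} lifts of elements of $G_b$.

Choose $\beta\in(\pi\oo)^\nu$ which reduces to $b$.  Then $\tilde G$ acts
on the ball $\beta+\pi^r\oo^\nu$.  In the coordinate $y=(x-\beta)/\pi^r$,
Taylor's formula shows that each of its elements has the form
\begin{equation*}
y\mapsto g_0+g_1(y)+\pi^rg_2(y)+\pi^{2r}g_3(y)+\cdots,
\end{equation*}
where $g_i$ is homogeneous of degree $i$ with coefficients in $\oo$.
Identify $\oo^\nu$ with $\zp^d$ by choosing a $\zp$-basis.  These maps
are then analytic, and modulo $p^j$ they are polynomials of degree at
most $ej$.  So they form a bounded group.

For $\phi\in I$ we have $\phi(\beta)\equiv0\pmod{\pi^r}$.  Hence the
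$\zp$-coordinates of $\pi^{-r}\phi(\beta+\pi^ry)$ belong to $A$.  Let
$\psi$ be the list of these coordinates, as $\phi$ runs over a finite set
of generators of $I$.  The fiber of $X_{r+ek}'$ over $b$ is then
\begin{equation*}
Y_k=\{y\bmod p^k:\psi(y)\equiv0\pmod{p^k}\},
\end{equation*}
and the orbits of $\tilde G$ on $Y_k$ are those of $G_b$.


\subsection{Conclusion}

For Theorem~\ref{main}, take $G$ and $R'$ from Section~\ref{idempotent}.
Apply Corollary~\ref{count} for each $r$, and for one point $b$ in each
$G$-orbit of $X_r'$.  In the resulting series replace $T^k$ by
$T^{r+ek}$, multiply the orbit sizes by $|Gb|$, and add.  This expresses
each series in the theorem as a finite sum of rational functions.

For Theorem~\ref{sweep}, apply Section~\ref{ball} with $G=\Gamma$ and
$R'=R$.  Given $r\leq e$ and $b\in X_r$, make a list of elements of
$\Gamma$ as follows.  First take representatives of $\Gamma/\Gamma_b$.
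Then take elements of $\Gamma_b$ which lift to the members of the set $C$
of Corollary~\ref{definable}, and then elements which lift to
$h_1,\dots,h_s$.  By that corollary, this list has the required property
for all points of $X_{r+ek}$ over $b$, for every $k$.  The concatenation
of these finitely many lists has it for all points.  \qed


\section{Cycles of a single mapping}
\label{single}

The argument above does not tell us how to find generators of $M$.  For
one mapping we can avoid them.  Let $f\in\zp[x_1,\dots,x_d]^d$, and let
$a\in\fp^d$ lie on a cycle of length $\ell$ modulo $p$.  Put
\begin{equation*}
N_a(m,n)=\#\{x\in(\zpn)^d:x\equiv a\pmod p,\ f^m(x)=x\}.
\end{equation*}
Let $Q$ be the least common multiple of $p-1,p^2-1,\dots,p^d-1$, and let
$c$ be the least integer with $p^{c-1}>d$.

\begin{proposition}
\label{scaling}
A cycle modulo $p^n$ which passes through a lift of $a$ has length
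$\ell up^j$, with $u\mid Q$ and $j\geq0$.  If $\ell p^c\mid m$, and
$\rho$ is the algebraic multiplicity of $1$ as an eigenvalue of the
Jacobian matrix of $f^m$ at $a$ over $\fp$, then
\begin{equation}
\label{law}
N_a(pm,n+1)=p^\rho N_a(m,n)\qquad\text{for all } n\geq1.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{algorithm}]
Put $P_m(T)=\sum_nN_a(m,n)T^n$.  This series counts the solutions of a
system of polynomial congruences, so it is a computable rational function
by (A2) of Appendix~\ref{integrals}.  Let $u\mid Q$ and $m=\ell up^c$.
Replacing $m$ by $pm$ does not change $\rho$.  So \eqref{law} shows that
$N_a(mp^i,n)$ equals $p^{\rho i}N_a(m,n-i)$ if $n>i$, and
$p^{\rho(n-1)}$ if $n\leq i$.  That is,
\begin{equation*}
\sum_{n\geq1}\sum_{i\geq0}N_a(mp^i,n)T^nU^i
=\frac{1}{1-p^\rho TU}\left(P_m(T)+\frac{TU}{1-U}\right).
\end{equation*}
Together with the series $P_{\ell up^j}$ for $j<c$, this computes
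$\sum_{n,j}N_a(\ell up^j,n)T^nU^j$.  M\"obius inversion over the divisors
of $u$, followed by multiplication by $1-U$, gives the series for the
points over $a$ of exact period $\ell up^j$.  Replacing $U$ by $U/p$ and
dividing by $\ell u$ weights each point by the reciprocal of its period.
It remains to sum over the periodic points $a\in\fp^d$, collecting terms
according to the length $\ell up^j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{scaling}]
After a translation we may assume that $a=0$.  Let $g$ be any iterate of
$f^\ell$, and let $J$ be its Jacobian matrix at $0$ over $\fp$.  Let $B$
be a finite local $\zp$-algebra with residue field $\fp$ and maximal
ideal $\mm_B$.  Then $g$ acts on the set $\mm_B^{\oplus d}$ of $d$-tuples
of elements of $\mm_B$.

We show by induction on $|B|$ that every cycle there has length dividing
$Qp^j$ for some $j$.  This is clear for $B=\fp$.  Otherwise let
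$I\cong\fp$ be a minimal ideal, and let $x$ be periodic.  Then $x\bmod I$
is fixed by $g^k$ for some $k=Qp^j$, and
\begin{equation*}
g^k(x+t)=g^k(x)+J^kt\qquad(t\in I^{\oplus d}).
\end{equation*}
So $g^k$ acts on the lifts of $x\bmod I$ by an affine map.  Since
$Q\mid k$, every eigenvalue of $J^k$ is $0$ or $1$.  Hence some $p$-power
iterate of this affine map is idempotent, and its cycles have $p$-power
length.  This completes the induction.  With $g=f^\ell$ and $B=\zpn$, it
proves the first assertion.

Now take $g=f^{m/p^c}$, and note that $1$ is an eigenvalue of $J$ of
multiplicity $\rho$.  Let $W(B)\subseteq\mm_B^{\oplus d}$ be the set of
periodic points of $g$ whose period is a power of $p$.  We will show that
these points form a smooth space of dimension $\rho$.

By the previous paragraph but one, the maps $g^{p^{j!}}$ on
$\mm_B^{\oplus d}$ are equal for all large $j$.  Their common value $\tau$
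satisfies $\tau^{Q+1}=\tau$, and its fixed set is $W(B)$.  Taking for $B$
the finite quotients of $\zp[[x_1,\dots,x_d]]$, we see that $\tau$ is
given by power series $\tau_1,\dots,\tau_d$ which do not depend on $B$.
Thus $W(B)=\Hom(R_0,B)$, where
\begin{equation*}
R_0=\zp[[x_1,\dots,x_d]]/(\tau_1-x_1,\dots,\tau_d-x_d).
\end{equation*}
With $I$ as above, $\tau$ acts by an affine map on the lifts of any point
of $W(B/I)$.  If $x$ is one lift, then $\tau$ permutes the list
$\tau(x),\dots,\tau^Q(x)$ cyclically.  Since $p\nmid Q$, we can average
this list, and the average is fixed by $\tau$.  So $W(B)\to W(B/I)$ is
always surjective.  By the lifting criterion for smoothness
\cite[Prop.~2.5]{Sc}, $R_0$ is a power series ring over $\zp$.  The
number of variables is the dimension of $W(\fp[\epsilon]/\epsilon^2)$.
This space is the generalized eigenspace of $J$ for the eigenvalue $1$,
so $R_0\cong\zp[[w_1,\dots,w_\rho]]$.

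The map $g$ preserves every $W(B)$.  It is therefore given on $W$ by
power series in $w$, with constant terms divisible by $p$, and with
linear part unipotent modulo $p$.  In the coordinate $y=w/p$ it becomes
an analytic map of $\zp^\rho$, which modulo $p$ is affine with unipotent
linear part.  We may regard this affine map as a unipotent matrix of size
$\rho+1\leq p^{c-1}$, so $g^{p^{c-1}}\equiv\id\pmod p$.  An operator
congruent to $1$ modulo $p$ has $p$th power congruent to $1$ modulo
$p^2$.  Hence $f^m=g^{p^c}$ acts in the coordinate $y$ by a map
$h\equiv\id\pmod{p^2}$.

The points counted in \eqref{law} all lie in $W$, and $W(\zpn)$ is the
set of $y\bmod p^{n-1}$.  Using \eqref{plusone} for the second line, we
get
\begin{align*}
N_a(m,n)&=\#\{y\bmod p^{n-1}:v(h(y)-y)\geq n-1\},\\
N_a(pm,n+1)&=\#\{y\bmod p^{n}:v(h(y)-y)\geq n-1\},
\end{align*}
and \eqref{law} follows.
\end{proof}


\section{Tails}
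\label{tails}

In this section we prove Theorem~\ref{undecidable}.  To each two-counter
machine we attach mappings $f$ and $g$ in ten variables, which have
isomorphic graphs modulo every $p^n$ exactly when the machine runs
forever.  For $d>10$ we append coordinates which both mappings send to
zero; this does not affect the argument.  The simulation of machines by
piecewise linear maps is a familiar idea (see \cite{KCG}).  Here the
piecewise linear map will act on valuations.


\subsection{Computing with valuations}

For $x=(x_1,\dots,x_8)$ put $\Pi(x)=x_1\cdots x_8$, and let
$\Omega=\{x\in\zp^8:\Pi(x)\neq0\}$.  Define $\kappa:\Omega\to\z^4$ by
$\kappa_i(x)=v(x_{2i-1})-v(x_{2i})$.  Call a polynomial $P\in\z[x]$
{\em tame} if it has the following properties on $\Omega$:
\begin{enumerate}
\item $P(x)\neq0$, and $v(P(x))$ depends only on $v(x_1),\dots,v(x_8)$.
\item If $j\geq1$ and $x_i'/x_i\equiv1\pmod{p^j}$ for all $i$, then
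$P(x')/P(x)\equiv1\pmod{p^j}$.
\end{enumerate}
Nonzero constants and the variables are tame.  So are products of tame
polynomials, and the results of substituting tame polynomials into a tame
polynomial.  For $k=2,3$ choose a binary form $N_k$ of degree $k$ over
$\z$ with no nontrivial zero modulo $p$.  Then
$v(N_k(\alpha,\beta))=k\mu$, where $\mu=\min\{v(\alpha),v(\beta)\}$.
Changing $\alpha$ and $\beta$ by multiples of $p^{\mu+j}$ changes
$N_k(\alpha,\beta)$ by a multiple of $p^{k\mu+j}$.  Hence $N_k(P,Q)$ is
tame whenever $P$ and $Q$ are.

Call a function $\phi:\z^4\to\z$ {\em elementary} if it is built from
constants and coordinates by addition, subtraction and $\min$.  For each
such $\phi$ we can construct tame $P$ and $Q$ with
\begin{equation}
\label{tropical}
\phi(\kappa(x))=v(P(x)/Q(x))\qquad(x\in\Omega).
\end{equation}
Indeed, sums and differences correspond to products and quotients, and
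\begin{equation*}
\min\{v(P/Q),v(P'/Q')\}
=v\left(\frac{N_3(PQ',P'Q)}{QQ'\,N_2(PQ',P'Q)}\right).
\end{equation*}
The functions $\max\{0,1-|t-j|\}$ and $\min\{1,\max\{0,t\}\}$ are the
indicators of $t=j$ and of $t>0$.  So any Boolean combination of such
conditions on the coordinates has an elementary indicator.


\subsection{The two mappings}

A configuration of a two-counter machine is a triple $(q,a,b)$,
consisting of a state and two counters.  One step adds to it a vector
which depends only on $q$ and on whether $a>0$ and $b>0$.  We number the
finitely many states so that the initial configuration is $(1,0,0)$ and
the halting state is $0$.  It is undecidable whether a given machine ever
reaches that state \cite{Mi}.  Extend the step to a map
$\theta:\z^3\to\z^3$, which fixes $(q,a,b)$ if $q=0$ or $q$ is not a
state.  Let $s$ be the indicator of the initial configuration, and $h$
the indicator of $q=0$.  We add a fourth register which records their
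past values:
\begin{equation*}
\hat\theta(q,a,b,r)=\bigl(\theta(q,a,b),\ 4r+s(q,a,b)+2h(q,a,b)\bigr).
\end{equation*}

The coordinates of $\hat\theta$ are elementary.  Represent each of them
as in \eqref{tropical}, and multiply all eight polynomials by $p\Pi$.  We
obtain a mapping $F$ in eight variables, whose coordinates are tame and
divisible by $p\Pi$, such that $\kappa\circ F=\hat\theta\circ\kappa$ on
$\Omega$.  Likewise represent $s$ and $h$ by quotients $S/S'$ and $H/H'$
of tame polynomials.  Put
\begin{equation*}
A_1=(\Pi\circ F)\diag(SH,\,S'H'),\qquad
B_1=(\Pi\circ F)\diag(S'H,\,SH'),
\end{equation*}
and, with $z=(z_1,z_2)$, define
\begin{equation*}
f(x,z)=(F(x),A_1(x)z),\qquad g(x,z)=(F(x),B_1(x)z).
\end{equation*}

For $k\geq1$ write $f^k(x,z)=(F^k(x),A_k(x)z)$ and
$g^k(x,z)=(F^k(x),B_k(x)z)$.  The matrices $A_k$ and $B_k$ are diagonal,
and their diagonal entries are tame and divisible by $\Pi\circ F^k$.
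Since $F^n\equiv0\pmod{p^n}$, both $f^n$ and $g^n$ vanish modulo $p^n$.
So the only cycle of either mapping is the fixed point $0$.

For $x\in\Omega$, let $s_k(x)$ and $h_k(x)$ be the sums of $s$ and $h$
over the configurations represented by $x,F(x),\dots,F^{k-1}(x)$.  Then
the diagonal entries have valuations
\begin{equation}
\label{vals}
(w_k+s_k+h_k,\ w_k)\text{ for }A_k,\qquad
(w_k+h_k,\ w_k+s_k)\text{ for }B_k,
\end{equation}
for some integer $w_k(x)\geq v(\Pi(F^k(x)))$.

We will use the following observation several times.  If
$\Pi(x)\not\equiv0\pmod{p^n}$ and $x'\equiv x\pmod{p^n}$, then
\begin{equation}
\label{visible}
v(x_i')=v(x_i)\quad\text{and}\quad
x_i'/x_i\equiv1\pmod{p^{\,n-v(\Pi(x))}}\qquad\text{for all }i.
\end{equation}


\subsection{If the machine halts}

The number of ordered pairs of points with the same image under the $k$th
iterate is an invariant of a graph.  We compare these numbers for $f$ and
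$g$ modulo $p^n$.  Fix $x,x'\in\zp^8$ with
$F^k(x)\equiv F^k(x')\pmod{p^n}$.  Let $\delta_f$ be the proportion of
pairs $(z,z')$ with $A_k(x)z\equiv A_k(x')z'\pmod{p^n}$, and define
$\delta_g$ in the same way from $B_k$.

If $\Pi(F^k(x))\equiv0\pmod{p^n}$, then $\delta_f=\delta_g=1$.  Otherwise
$x,x'\in\Omega$, and $\kappa(F^k(x))=\kappa(F^k(x'))$ by \eqref{visible}.
The fourth register modulo $4^k$, written in base $4$, displays the last
$k$ values of $s+2h$.  So $x$ and $x'$ have the same $s_k$ and $h_k$.
Put $w=\min\{w_k(x),w_k(x')\}$ and $\phi(t)=\max\{0,n-w-t\}$.  Then
\eqref{vals} gives
\begin{equation*}
\delta_f=p^{-\phi(s_k+h_k)-\phi(0)},\qquad
\delta_g=p^{-\phi(h_k)-\phi(s_k)}.
\end{equation*}
As $\phi$ is convex, $\delta_f\leq\delta_g$ in every case.

Now take $x=x'=(p,1,\dots,1)$, which represents the initial
configuration.  Since the machine halts, we can choose $k$ with
$s_k(x)\geq1$ and $h_k(x)\geq1$.  For $n=w_k(x)+1$ we get $\delta_f=1/p$
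and $\delta_g=1$.  For this $k$ and $n$, therefore, $f^k$ identifies
fewer pairs than $g^k$ does, and the graphs are not isomorphic.


\subsection{If the machine runs forever}

Let $K\subseteq\z^3$ be the set of triples whose forward orbit under
$\theta$ meets that of $(1,0,0)$.  Both $K$ and its complement are
invariant under $\theta$.  We have $s=0$ outside $K$.  Since halting
triples are fixed and the machine never halts, $h=0$ on $K$.  For
$x\in\Omega$, let $\sigma(x)$ be the matrix which exchanges $z_1$ and
$z_2$ if $x$ represents a triple in $K$, and the identity matrix if not.

Fix $n$.  If $\Pi(x)\equiv0\pmod{p^n}$, let $C(x)$ be the identity
matrix.  Otherwise let $k\geq1$ be least with
$\Pi(F^k(x))\equiv0\pmod{p^n}$, and put
\begin{equation*}
C(x)=B_k(x)^{-1}\sigma(x)A_k(x).
\end{equation*}
By \eqref{vals}, the two nonzero entries of $C(x)$ are units.  We claim
that, for all $x\in\zp^8$ and all $x'\equiv x\pmod{p^n}$,
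\begin{align}
C(F(x))A_1(x)&\equiv B_1(x)C(x)\pmod{p^n},\label{cocycle}\\
\Pi(x)C(x')&\equiv\Pi(x)C(x)\pmod{p^n}.\label{lipschitz}
\end{align}
If $\Pi(F(x))\equiv0\pmod{p^n}$, both sides of \eqref{cocycle} vanish.
If not, passing from $x$ to $F(x)$ lowers $k$ by one and preserves
$\sigma$, so the two sides are equal.  For \eqref{lipschitz} we may
assume that $\Pi(x)\not\equiv0\pmod{p^n}$.  By \eqref{visible}, $x$ and
$x'$ have the same $k$ and $\sigma$.  The nonzero entries of $C$ are then
units given by the same quotients of tame polynomials, so
\eqref{lipschitz} follows from \eqref{visible}.

Choose a representative $\tilde x\in\zp^8$ of each class $x\bmod p^n$,
and define a bijection of $(\zpn)^{10}$ by $\Psi(x,z)=(x,C(\tilde x)z)$.
The matrix $A_1(\tilde x)$ is divisible by $\Pi(F(\tilde x))$.  So
\eqref{lipschitz} allows us to use $F(\tilde x)$ as the representative of
$F(x)$ when computing $\Psi(f(x,z))$.  By \eqref{cocycle},
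\begin{align*}
\Psi(f(x,z))&=\bigl(F(x),\,C(F(\tilde x))A_1(\tilde x)z\bigr)\\
&=\bigl(F(x),\,B_1(\tilde x)C(\tilde x)z\bigr)=g(\Psi(x,z)).
\end{align*}
Thus the graphs are isomorphic for every $n$, and
Theorem~\ref{undecidable} is proved.  \qed


\section{Examples and remarks}


\subsection{Some groups to which the results apply}

For any $\lambda\in\z$, the surface $x^2+y^2+z^2=xyz+\lambda$ carries the
involution $x\mapsto yz-x$ and its two analogues.  By Theorem~\ref{main},
the number of components of the resulting Markoff graph modulo $p^n$
satisfies a linear recurrence in $n$.  This holds for every $p$ and
$\lambda$, including those for which the surface is singular.  Similarly,
let ${\bf G}$ be a group scheme of finite type over $\oo$.  The theorem
applies to the Nielsen classes of $k$-tuples in ${\bf G}(\oo/\pi^n)$, and
to the orbits of the braid group on these tuples, with or without
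simultaneous conjugation by ${\bf G}(\oo)$.


\subsection{Sizes of minimal sets}

The hypothesis in the second part of Theorem~\ref{main} cannot be
dropped.  The two mappings $x\mapsto p$ and $x\mapsto x^2$ have a single
minimal set in $\zpn$, namely $\{p,p^2,p^4,\dots,0\}$.  It has
$1+\lceil\log_2n\rceil$ elements, so every positive integer occurs as a
size.


\subsection{Characteristic $p$}

Theorem~\ref{main} fails over $\fp[[t]]$, even for one linear mapping.
The order of $1+t$ modulo $t^n$ is $p^{\lceil\log_pn\rceil}$.  So for
$x\mapsto(1+t)x$ we have
\begin{equation*}
m_n-m_{n-1}=(p-1)\,p^{\,n-1-\lceil\log_pn\rceil}.
\end{equation*}
If $\sum m_nT^n$ were rational, the sequence $p^{-\lceil\log_pn\rceil}$
would satisfy a linear recurrence.  But it is constant on arbitrarily
long intervals without being eventually constant.


\section{Further directions}

We close with one extension and three questions which we have not
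settled.
\begin{itemize}
\item Section~\ref{reduction} used only the ring $R$.  So
Theorems~\ref{main} and~\ref{sweep} hold for any finite product of
complete Noetherian local $\oo$-algebras with residue field $\oo/\pi$.
This covers mappings given by power series, and groups acting on
deformation rings.
\item We do not know whether the rational function in Theorem~\ref{main}
can be computed from a finite set of integer polynomial mappings.
\item We have counted the nodes, with their labels, at each level of the
tree of cycles defined in \cite{DZ}.  We have not classified the possible
shapes of this tree.
\item We do not know the least dimension in which
Theorem~\ref{undecidable} holds.
\end{itemize}


\appendix

\section{Two facts about $p$-adic integrals}
\label{integrals}

Consider variables ranging over $\zp$ and variables ranging over
$\n=\{0,1,2,\dots\}$.  A subset of $\zp^a\times\n^b$ is {\em definable}
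if it can be described using Boolean operations, quantifiers over $\zp$
and $\n$, and conditions of two kinds.  The first are linear equations
and inequalities over $\z$ in the integer variables.  The second are
congruences $\phi\equiv0\pmod{p^k}$, where $k$ is an integer variable and
$\phi$ is a power series over $\zp$ in the $p$-adic variables whose
coefficients tend to zero.  A function is definable if its graph is.  If
each integer variable is replaced by the valuation of a new $p$-adic
variable, a definable set becomes a subanalytic set in the sense of
\cite{DD}.  We normalize Haar measure so that $\vol(\zp^a)=1$.

\begin{enumerate}
\item[(A1)] If $S\subseteq\zp^a\times\n^2$ is definable, with fibers
$S_{k,j}\subseteq\zp^a$, then $\sum_{k,j}\vol(S_{k,j})T^kU^j$ is a
rational function.
\item[(A2)] Let $F$ be a tuple of polynomials in $\z[x_1,\dots,x_d]$, let
$a\in\fp^d$, and let $N_n$ be the number of solutions of $F(x)=0$ in
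$(\zpn)^d$ with $x\equiv a\pmod p$.  Then $\sum_nN_nT^n$ is a rational
function, which can be computed from $p$, $F$ and $a$.
\end{enumerate}

Statement (A1) is the rationality theorem of Denef and van den Dries
\cite{DD}.  For its form with several integer parameters, see
\cite{De2}, \cite[\S4]{Cl} and the appendix to \cite{HMR}.  Statement
(A2) is given by Denef's proof of rationality by cell decomposition
\cite{De1}, which reduces the series to geometric sums.  That proof is
effective: the correctness of a proposed decomposition is a first-order
statement about $\qp$, and such statements are decidable \cite{Co}.


\end{document}
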